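\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Minkowski inequality without curvature flow]
{Minkowski inequality in Cartan-Hadamard $3$-manifolds without curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the Ghomi-Spruck inequality between the total mean curvature and the area of a convex surface in a Cartan-Hadamard $3$-manifold, including the case of equality. In place of harmonic mean curvature flow, we minimize the deficit over the convex sets enclosed by the surface. A single first variation, built from centers of balls and midpoints of segments, then shows that the minimum cannot be negative.
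\end{abstract}

\maketitle

\section{Introduction}

Throughout this paper $M$ is a \emph{Cartan-Hadamard $3$-manifold}: it is complete and simply connected, and its sectional curvature satisfies $K\leq a$ for a constant $a\leq 0$. A smooth closed connected surface $\Gamma$ embedded in $M$ is \emph{strictly convex} if its principal curvatures $\kappa_1\leq\kappa_2$, with respect to the outward normal $\nu$, are positive. Such a surface is a topological sphere and bounds a convex domain \cite{alexander}. We write $H:=\kappa_1+\kappa_2$ and $G:=\kappa_1\kappa_2$, denote their integrals by $\M(\Gamma)$ and $\G(\Gamma)$, and let $|\Gamma|$ be the area. Minkowski \cite{minkowski} proved that $\M(\Gamma)^2\geq 16\pi|\Gamma|$ in $\R^3$. Analogues in hyperbolic space were studied by Gallego-Solanes \cite{gallego-solanes} and Nat\'ario \cite{natario}, among others, and Ghomi and Spruck obtained the following extension to variable curvature.

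\begin{theorem}[Ghomi-Spruck \cite{gs}]\label{thm:main}
Every smooth strictly convex surface $\Gamma\subset M$ satisfies
\begin{equation}\label{eq:main}
\M(\Gamma)\geq\sqrt{16\pi|\Gamma|-2a|\Gamma|^2}.
\end{equation}
If equality holds, then $\Gamma$ bounds a domain isometric to a ball in $\R^3$.
\end{theorem}

The proof in \cite{gs}, like that of the refinement by Hong \cite{hong1}, is a monotonicity computation along harmonic mean curvature flow. The computation is short, but it rests on Xu's theorem \cite{xu} that this fully nonlinear parabolic flow stays smooth and strictly convex until it has contracted $\Gamma$ to a point. Here we remove that theorem from the proof and put nothing of comparable depth in its place. We derive \eqref{eq:main} from basic comparison geometry, the first variation formulas, and the Gauss-Bonnet theorem. No differential equation has to be solved, and neither the isoperimetric inequality nor the Euclidean case of \eqref{eq:main} is assumed. The same argument covers nonsmooth surfaces (Note \ref{note:nonsmooth}) and extends to Hong's inequality (Note \ref{note:hong}).

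The idea is as follows. Write the right side of \eqref{eq:main} as $\psi(|\Gamma|)$, and let $b:=\psi'(|\Gamma|)/2$. Moving a surface inward with speed $F\geq0$ lowers the \emph{deficit} $\M-\psi$ at a rate of at least $2\int(G-bH)F$. When the deficit is negative, Gauss-Bonnet gives $\int(G-bH)>0$. So a negative deficit cannot be minimal if there is a variation through convex surfaces with $F\geq1$ where $G>bH$, and $F\leq 1$ elsewhere. Inner parallel surfaces do not provide one, since they move too fast at edges and need not be convex. In Section \ref{sec:inward} we construct a substitute, in which edges move only as fast as their curvature allows.

Several ingredients have precedents. The combination of the first variation formulas with Gauss-Bonnet is that of \cite{gs}. Minimizing inside a fixed domain, and applying Gauss-Bonnet to outer parallel surfaces of a convex set, are ideas from Kleiner's proof of the isoperimetric inequality \cite{kleiner}. In hyperbolic space, variations of nonsmooth convex sets have been used by Hong \cite{hong2} to study minimizers of total mean curvature, and by Wei-Zhang \cite{wei-zhang} for Alexandrov-Fenchel inequalities. Midpoints of short segments are a known device for producing motion by curvature; see Catt\'e-Dibos-Koepfler \cite{cdk} and Kohn-Serfaty \cite{kohn-serfaty}.

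\section{Parallel Surfaces}\label{sec:parallel}

Here we check that the classical integral formulas apply to parallel surfaces of arbitrary convex sets. For a smooth embedded sphere $\Sigma\subset M$, Gauss' equation and the Gauss-Bonnet theorem give
\begin{equation}\label{eq:GB}
\G(\Sigma)=4\pi-\int_\Sigma K(T\Sigma)\geq 4\pi-a|\Sigma|.
\end{equation}
If $\Sigma$ moves with normal velocity $-F\nu$, then \cite[Thm. 3.2]{huisken-polden}
\begin{equation}\label{eq:variation}
\frac{d}{dt}\Big|_{t=0}|\Sigma_t|=-\int_\Sigma HF,
\qquad
\frac{d}{dt}\Big|_{t=0}\M(\Sigma_t)=-\int_\Sigma\big(2G-\Ric(\nu)\big)F.
\end{equation}

From now on \emph{convex sets} are compact and nonempty, but may have empty interior. We give them the Hausdorff metric. The distance $d_C$ from a convex set $C$ is a convex function, and the map which sends a point to its nearest point in $C$, or \emph{foot}, is $1$-Lipschitz \cite[Ch. II.2]{bridson-haefliger}. A unit vector $n$ at $x\in C$ is a \emph{normal} of $C$ if $\langle n,\exp_x^{-1}z\rangle\leq0$ for all $z\in C$. Equivalently, $x$ is the foot of $\exp_x(tn)$ for $t>0$.

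Outside $C$ the function $d_C$ is also locally semiconcave, being the minimum of the smooth functions $d(z,\cdot)$, $z\in C$. Hence it is locally $\C^{1,1}$ there, with bounds which persist under small changes of $C$ \cite[Sec. 3.3]{cannarsa-sinestrari}. For $\epsilon>0$ the \emph{parallel surface} $\Sigma:=\{d_C=\epsilon\}$ is therefore $\C^{1,1}$, and has bounded principal curvatures $0\leq\kappa_1\leq\kappa_2$ almost everywhere.

With $\epsilon$ fixed, an \emph{inward variation} of $C$ is a family of convex sets $C_t\subset C$, defined for small $t\geq0$ and at distance $O(t)$ from $C$, whose \emph{speed}
$$
F(p):=\lim_{t\to0^+}\frac{d_{C_t}(p)-\epsilon}{t}\geq 0
$$
exists at every $p\in\Sigma$.

\begin{lemma}\label{lem:parallel}
Fix $\epsilon>0$. Then $|\Sigma|$ and $\M(\Sigma)$ depend continuously on $C$, and \eqref{eq:GB} holds. The parallel surfaces $\Sigma_t$ of any inward variation satisfy \eqref{eq:variation}, with derivatives taken from the right.
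\end{lemma}

\begin{proof}
Fix $o\in C$, and consider radial graphs $\xi\mapsto\exp_o(\rho(\xi)\xi)$ of positive $\C^{1,1}$ functions $\rho$ on the unit sphere $S\subset T_oM$. Say that such functions converge \emph{weakly} if they converge in $\C^1$ and stay bounded in $\C^{1,1}$. In local coordinates, $H$ and $G$ are affine functions of $D^2\rho$ and
$$
\det D^2\rho=\partial_1(\partial_1\rho\,\partial_{22}\rho)-\partial_2(\partial_1\rho\,\partial_{12}\rho),
$$
with coefficients smooth in $(\xi,\rho,D\rho)$. So under weak convergence $H$ and $G$ converge weak-$*$ in $L^\infty(S)$, while $\nu$ and the area element $d\mu$ converge uniformly.

If $C'$ is within $\epsilon/2$ of $C$, then convexity shows that the radial derivative $\partial_r d_{C'}$ is at least $\epsilon/(2d(o,\cdot))$ wherever $d_{C'}\geq\epsilon$. So the parallel surface of $C'$ is a radial graph, which converges weakly to $\Sigma$ as $C'\to C$. This gives the continuity, and \eqref{eq:GB} follows by mollifying $\rho$.

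Now let $\rho$, $\rho_t$ represent $\Sigma$, $\Sigma_t$. We have
$$
\M(\Sigma)-\M(\Sigma_t)=\int_0^1\!\!\int_S\big(2G-\Ric(\nu)\big)\langle\partial_r,\nu\rangle(\rho-\rho_t)\,d\mu\,d\theta,
$$
where the geometric quantities belong to the graph of $\rho_t+\theta(\rho-\rho_t)$. Indeed this follows from \eqref{eq:variation} for smooth functions, and so in general by mollification. As $t\to0$ these graphs converge weakly to $\Sigma$. The mean value theorem, applied to $d_{C_t}$ along rays from $o$, shows that $(\rho-\rho_t)/t$ is bounded and tends to $F/\langle\partial_r,\nu\rangle$ pointwise, hence in $L^1$. So we may divide by $t$ and pass to the limit. The area is treated in the same way.
\end{proof}

\section{Inward Variations}\label{sec:inward}

Here we construct the variation which replaces the flow.

\begin{theorem}\label{thm:inward}
Let $X\subset M$ be compact and $0<b<c$. The following holds for all sufficiently small $\epsilon>0$. If a convex set $C\subset X$ is not a point, and its parallel surface satisfies $\G(\Sigma)>c\,\M(\Sigma)$, then $C$ has an inward variation with
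$$
\int_\Sigma(G-bH)F>0.
$$
\end{theorem}

Put $m:=(b+c)/2$. For $t>0$, call a point \emph{$t$-deep} if it is the center of a closed ball of radius $t$ in $C$, or the midpoint of a geodesic segment of length $2\sqrt{2t/m}$ in $C$. Given $\delta>0$, call a continuous concave function $w\colon C\to[0,\infty)$ \emph{admissible} if $w\geq t$ at all $t$-deep points, for every $t\leq\delta$. The constant $\delta$ is an example. Let $u=u_\delta$ be the infimum of all admissible functions, and set
$$
C_t:=\{u\geq t\}.
$$
The function $u$ is concave and upper semicontinuous, so $C_t$ is convex and compact. Since $C$ contains a segment, $u(o)>0$ for some $o\in C$. Moving any point of $C$ the fraction $t/u(o)$ of the way to $o$ brings it into $C_t$. So $C_t$ is at distance $O(t)$ from $C$.

Let $p\in\Sigma$ have foot $x$. For $z\in C$ and $0<\tau\leq1$, the point $z_\tau:=\exp_x(\tau\exp_x^{-1}z)$ satisfies
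\begin{equation}\label{eq:slide}
u(z_\tau)\geq\tau u(z),\qquad d(p,z_\tau)-\epsilon\leq\tau\big(d(p,z)-\epsilon\big).
\end{equation}
It follows that $C_t$ is an inward variation, with speed
\begin{equation}\label{eq:speed}
F_\delta(p)=\inf_{u(z)>0}\frac{d(p,z)-\epsilon}{u(z)}.
\end{equation}
Indeed $(d_{C_t}(p)-\epsilon)/t$ is never less than this infimum, and taking $\tau=t/u(z)$ in \eqref{eq:slide} gives the opposite inequality in the limit.

To estimate $F_\delta$, fix a point $p\in\Sigma$ where $\nu$ is differentiable. Let $\gamma$ be the unit speed geodesic with $\gamma(0)=x$ and $\gamma(\epsilon)=p$, and set $n:=\gamma'(0)$. We use Fermi coordinates
$$
(y,s)\mapsto\exp_{\gamma(s)}(y_1E_1+y_2E_2),
$$
where $E_1$, $E_2$ are parallel along $\gamma$ and are orthonormal principal directions at $p$. On the axis $y=0$ the metric $g$ is Euclidean and its Christoffel symbols vanish. So near $p$ the set $\{d_C\leq\epsilon\}$ is given by
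\begin{equation}\label{eq:graph}
s\leq\epsilon-\tfrac12(\kappa_1y_1^2+\kappa_2y_2^2)+o(|y|^2).
\end{equation}
For the same reason $|\partial_s|\leq1+L|y|^2$ when $|y|,|s|\leq1$, where by compactness $L$ depends only on $X$. The function $s$ is $1$-Lipschitz, because it records the nearest point projection to $\gamma$. The smallness required of $\epsilon$ in Theorem \ref{thm:inward} is that
\begin{equation}\label{eq:epsilon}
\epsilon<1,\qquad 2\epsilon b<1,\qquad b(1+2\epsilon b)\leq m(1-2\epsilon b)^2,\qquad m':=c-2L\epsilon>m.
\end{equation}

\begin{lemma}\label{lem:slow}
If $G\leq bH$ at $p$, then $F_\delta(p)\leq1$ for every $\delta$.
\end{lemma}

\begin{proof}
There are three cases, according to the normals of $C$ at $x$.

\emph{(i) The only normal is $n$.} We claim that, for any $0<\lambda<1$, the ball of radius $\lambda t$ about $\gamma(-t)$ lies in $C$ when $t$ is small. Otherwise these balls contain points $q\notin C$ for a sequence $t\to0$. Convexity of $d_C$ gives
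$$
\langle\nabla d_C(q),\exp_q^{-1}z\rangle\leq0\qquad\text{for all } z\in C.
$$
So every limit of $\nabla d_C(q)$ is a normal at $x$, and thus equals $n$. But every limit of $t^{-1}\exp_q^{-1}x$ lies within $\lambda$ of $n$. Taking $z=x$ then yields $1-\lambda\leq0$, which proves the claim. Hence $\gamma(-t)$ is $\lambda t$-deep. Its distance from $p$ is $\epsilon+t$, so \eqref{eq:speed} gives $F_\delta(p)\leq1/\lambda$. Now let $\lambda\to1$.

\emph{(ii) The vector $-n$ is also a normal.} Then $\exp_x^{-1}z$ is orthogonal to $n$ for all $z\in C$, so $d(p,z_\tau)-\epsilon=O(\tau^2)$. For $z=o$ we also have $u(z_\tau)\geq\tau u(o)$. Hence $F_\delta(p)=0$.

\emph{(iii) There is a normal other than $\pm n$.} Then the normals at $x$ contain an arc of a great circle starting at $n$. So $\Sigma$ is tangent to the sphere of radius $\epsilon$ about $x$ along a regular curve starting at $p$, and Hessian comparison gives $\kappa_2\geq1/\epsilon$. The hypothesis reads $\kappa_1\leq b(1+\kappa_1/\kappa_2)$. Thus $\kappa_1\leq2b$, and in turn $\kappa_1\leq b(1+2\epsilon b)$.

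Let $q(\tau)$ be the point of $\Sigma$ near $p$ with $y=(\tau,0)$, and $x(\tau):=\exp_{q(\tau)}(-\epsilon\nu)$ be its foot. Then $x'(0)=J(\epsilon)$, where $J$ is the Jacobi field along the geodesic from $p$ to $x$ with $J(0)=E_1$ and $J'(0)=-\kappa_1E_1$. Since $K\leq 0$, the function $|J|$ is convex. So
$$
|x'(0)|\geq1-\epsilon\kappa_1\geq1-2\epsilon b.
$$
Since $s$ is $1$-Lipschitz, we also have
$$
s(x(\tau))\geq s(q(\tau))-\epsilon=-\tfrac12\kappa_1\tau^2+o(\tau^2).
$$
Let $z$ be the midpoint of the segment joining $x(-\tau)$ and $x(\tau)$. It is $t$-deep for $t=\frac m2|x'(0)|^2\tau^2+o(\tau^2)$. As the Christoffel symbols vanish at $x$, the coordinates of $z$ are the averages of those of $x(\pm\tau)$, up to $O(\tau^3)$. In particular $d(x,z)=o(\tau)$, and expanding $d(p,\cdot)$ at $x$ gives
$$
d(p,z)-\epsilon=-s(z)+o(\tau^2)\leq\tfrac12\kappa_1\tau^2+o(\tau^2).
$$
Letting $\tau\to0$, we obtain $F_\delta(p)\leq\kappa_1/(m|x'(0)|^2)\leq1$ from \eqref{eq:speed} and \eqref{eq:epsilon}.
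\end{proof}

\begin{lemma}\label{lem:fast}
If $G>cH$ at $p$, then $\liminf_{\delta\to0}F_\delta(p)\geq1$.
\end{lemma}

\begin{proof}
The hypothesis implies that $\kappa_1>c$. If $(y,s)\in C$ is close to $x$, then the coordinate segment from $(y,s)$ to $(y,s+\epsilon-\epsilon L|y|^2)$ has length at most $\epsilon$, so its endpoint satisfies \eqref{eq:graph}. Hence
\begin{equation}\label{eq:paraboloid}
-s\geq\tfrac12m'|y|^2\qquad\text{on $C$ near $x$}.
\end{equation}
Fix $\lambda>1$ and set
$$
v:=-\lambda\Big(s+\frac m2\big(|y|^2+s^2\big)\Big).
$$
At $x$ we have $v=0$, $|\nabla v|=\lambda$, and $\Hess v=-\lambda m g$. Let $B_r$ be the closed ball of radius $r$ about $x$. By \eqref{eq:paraboloid}, and since $m'>m$, there is $r>0$ such that
$$
|\nabla v|\geq1\ \text{ and }\ \Hess v\leq-mg\ \text{ on } B_{2r},\qquad v>0\ \text{ on } C\cap B_{2r}\setminus\{x\}.
$$
Let $\delta$ be so small that $\delta<r$, $\sqrt{2\delta/m}<r$, and $v>\delta$ on $C\cap B_{2r}\setminus B_r$. Put $w:=\min\{v,\delta\}$ on $C\cap B_{2r}$, and $w:=\delta$ on the rest of $C$. Then $w$ is continuous, nonnegative, and locally concave, hence concave.

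To see that $w$ is admissible, it suffices to show that $v(z)\geq t$ when $z\in B_r$ is $t$-deep and $t\leq\delta$. The ball or segment centered at $z$ lies in $C\cap B_{2r}$, where $v\geq0$. For a ball, follow the curve of steepest descent of $v$ from $z$ for length $t$: it stays in the ball, and $v$ drops by at least $t$. For a segment, the Hessian bound shows that $v(z)$ exceeds the average of $v$ at the endpoints by at least $t$. So $w$ is admissible.

Consequently $u\leq v\leq-\lambda s\leq\lambda\big(d(p,\cdot)-\epsilon\big)$ on $C\cap B_r$. By \eqref{eq:slide}, the infimum in \eqref{eq:speed} may be taken over points of this set. Thus $F_\delta(p)\geq1/\lambda$ for all small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inward}]
Almost everywhere on $\Sigma$ we have
$$
\liminf_{\delta\to0}\,(G-bH)F_\delta\geq G-cH.
$$
This follows from Lemma \ref{lem:slow} where $G\leq bH$, and from Lemma \ref{lem:fast} where $G>cH$. At the remaining points the left side is nonnegative and the right side is nonpositive. Lemma \ref{lem:slow} also gives $(G-bH)F_\delta\geq-bH$. So by Fatou's lemma
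$$
\liminf_{\delta\to0}\int_\Sigma(G-bH)F_\delta\geq\G(\Sigma)-c\,\M(\Sigma)>0,
$$
and any small $\delta$ yields the required variation.
\end{proof}

\section{Minkowski Inequality}\label{sec:minkowski}

Here we apply Theorem \ref{thm:inward} to a convex set of least deficit. Recall that $\psi(A)=\sqrt{16\pi A-2aA^2}$, so that
\begin{equation}\label{eq:psi}
\psi(A)\psi'(A)=2(4\pi-aA).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X$ be the convex set bounded by $\Gamma$. For a convex set $C\subset X$, with parallel surface $\Sigma$ at distance $\epsilon$, put
$$
\Phi_\epsilon(C):=\M(\Sigma)-\psi(|\Sigma|).
$$
Suppose that \eqref{eq:main} fails. Then there is $\eta>0$ such that $\Phi_\epsilon(X)\leq-\eta$ for all small $\epsilon$. The convex subsets of $X$ form a compact space. So, by Lemma \ref{lem:parallel}, $\Phi_\epsilon$ attains its minimum at some $C^\epsilon$, whose parallel surface $\Sigma^\epsilon$ satisfies
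\begin{equation}\label{eq:deficit}
0\leq\M(\Sigma^\epsilon)\leq\psi(|\Sigma^\epsilon|)-\eta.
\end{equation}
Thus $|\Sigma^\epsilon|$ is bounded away from $0$, and in particular $C^\epsilon$ is not a point when $\epsilon$ is small. These areas are also bounded above, since the nearest point projection to $\{d_{C^\epsilon}\leq\epsilon\}$ maps a fixed large sphere onto $\Sigma^\epsilon$. Pass to a sequence $\epsilon\to0$ along which $|\Sigma^\epsilon|\to A>0$, and set $b_0:=\psi'(A)/2$. By \eqref{eq:GB}, \eqref{eq:deficit}, and \eqref{eq:psi},
$$
\liminf\big(\G(\Sigma^\epsilon)-b_0\M(\Sigma^\epsilon)\big)\geq4\pi-aA-b_0\big(\psi(A)-\eta\big)=b_0\eta>0.
$$
Since $\M(\Sigma^\epsilon)$ is bounded, we may fix $c>b>b_0$ so that $\G(\Sigma^\epsilon)>c\,\M(\Sigma^\epsilon)$ and $\psi'(|\Sigma^\epsilon|)<2b$ for all small $\epsilon$ in the sequence. Choose one to which Theorem \ref{thm:inward} applies, and let $C_t$ be the resulting variation of $C^\epsilon$. As $\Ric\leq0$, Lemma \ref{lem:parallel} gives
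\begin{align*}
\frac{d}{dt}\Big|_{t=0^+}\Phi_\epsilon(C_t)
&=-\int_{\Sigma^\epsilon}\big(2G-\Ric(\nu)-\psi'(|\Sigma^\epsilon|)H\big)F\\
&\leq-2\int_{\Sigma^\epsilon}(G-bH)F<0.
\end{align*}
This contradicts the minimality of $C^\epsilon$, and proves \eqref{eq:main}.

Now suppose that equality holds in \eqref{eq:main}. Small smooth perturbations of $\Gamma$ remain strictly convex, so $\Gamma$ minimizes the deficit among them. By \eqref{eq:variation},
\begin{equation}\label{eq:EL}
2G-\Ric(\nu)=\psi'(|\Gamma|)H.
\end{equation}
Integrating this, and using \eqref{eq:GB} and \eqref{eq:psi}, we find that
$$
\int_\Gamma\Big(2\big(a-K(T\Gamma)\big)-\Ric(\nu)\Big)=0.
$$
Since $K(T\Gamma)\leq a$ and $\Ric(\nu)\leq2a\leq0$, it follows that $\Ric(\nu)=K(T\Gamma)=a=0$. So the scalar curvature of $M$ vanishes on $\Gamma$, and hence so does the whole curvature tensor, because $K\leq0$. The Gauss-Codazzi equations of $\Gamma$ are therefore the Euclidean ones, and by Bonnet's theorem $\Gamma$ can be immersed in $\R^3$ with the same fundamental forms. The Gauss map of this immersion is a diffeomorphism. Its support function $h$, viewed on the unit sphere, satisfies $\Delta h+2h=H/G$, which is constant by \eqref{eq:EL}. So $h$ is a constant plus a linear function, and the image is a round sphere. Thus $\Gamma$ is umbilic, and $\int_\Gamma H^2=16\pi$.

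It remains to show that $X$ is flat. We use an identity of Simon \cite{simon}; see \cite{schulze} for its use in nonpositive curvature. Fix $q\in\Gamma$, and let $r:=d(q,\cdot)$ and $Q:=\Hess(r^2/2)-g$. Then $Q\geq0$ by Hessian comparison, and on $\Gamma\setminus\{q\}$
$$
\Delta_\Gamma\log r=\frac{\operatorname{trace}_{T\Gamma}Q}{r^2}+2\left(\frac{\langle\nabla r,\nu\rangle}{r}-\frac H4\right)^2-\frac{H^2}{8}.
$$
The integral of the left side, outside a shrinking disk about $q$, tends to $-2\pi=-\int_\Gamma H^2/8$. Hence $Q$ vanishes on $T_p\Gamma$ for every $p\neq q$. It also annihilates $\nabla r$, which is transversal to $\Gamma$ by strict convexity. So $Q=0$ at $p$. Let $\sigma\colon[0,\ell]\to X$ be the unit speed chord from $q$ to $p$, and $J$ be a nonzero normal Jacobi field along it with $J(0)=0$. Then
$$
\int_0^\ell\big(|J'|^2-K(\sigma',J)|J|^2\big)=\Hess r\big(J(\ell),J(\ell)\big)=\frac{|J(\ell)|^2}{\ell}\leq\int_0^\ell|J'|^2.
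$$
So $K=0$ on all planes tangent to $\sigma$. Every plane at an interior point of $X$ is tangent to some chord, so $X$ is flat. For an interior point $o$, the map $\exp_o^{-1}$ then embeds $X$ isometrically in $T_oM\simeq\R^3$. The image has umbilic boundary, and is therefore a ball.
\end{proof}

\begin{note}\label{note:nonsmooth}
In the proof of \eqref{eq:main}, smoothness of $\Gamma$ served only to identify the limit of $\Phi_\epsilon(X)$. The argument shows that $\liminf_{\epsilon\to0}\Phi_\epsilon(X)\geq0$ for every convex set $X\subset M$. In \cite[Sec. 3]{gs} the total mean curvature of a general convex surface is defined as the limit of that of its outer parallel surfaces, whose areas are no smaller than its own. So the extension of \eqref{eq:main} to such surfaces, obtained there by Greene-Wu smoothing, follows directly.
\end{note}

\begin{note}\label{note:hong}
Let $I(V)$ be the area of the sphere which encloses volume $V$ in the $3$-space of constant curvature $a$. Hong \cite{hong1} proved that $\M(\Gamma)\geq\Psi(|\Gamma|,V)$, where $V$ is the volume enclosed by $\Gamma$ and
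$$
\Psi(A,V):=\sqrt{16\pi A-2aA^2-2aI(V)^2}.
$$
If we grant Kleiner's isoperimetric inequality $A\geq I(V)$ for domains in $M$ \cite{kleiner}, as Hong does, then the proof of \eqref{eq:main} gives this bound as well, with $\Psi$ in place of $\psi$. Indeed $\Psi\,\partial_A\Psi=2(4\pi-aA)$, as in \eqref{eq:psi}. The volume enclosed by $\Sigma$ is continuous in $C$ and has first variation $-\int_\Sigma F$, by the proof of Lemma \ref{lem:parallel}. So the derivative of $\Phi_\epsilon(C_t)$ acquires just one new term, $\partial_V\Psi\int_\Sigma F$. Since $II'=\sqrt{16\pi I-4aI^2}\leq\Psi$, we have $\partial_V\Psi\leq-2a\leq-\Ric(\nu)$. Thus the new term is absorbed by the Ricci term which was discarded above.
\end{note}

\end{document}
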